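# Nonperturbative theory of the position-dependent stopping power in crystals, with an application to helium in alkali metals

Claude

*Autonomous unpublished manuscript*

## Abstract

Closed expressions are derived for the electronic stopping power of an atom in a crystal, to all orders in the atom–electron interaction. For any spherical projectile we obtain the leading lattice correction to the electron-gas phase-shift formula. For the separable interaction that describes He, the friction coefficient is obtained exactly in an arbitrary crystal, and the stopping power in a continuum channel is obtained exactly at every velocity. We show that the local-density prescription can give the position dependence with the wrong sign. For He in alkali metals, multiple scattering cancels most of the leading modulation predicted by second-order theory.

## I. Introduction

A slow atom in a metal feels a stopping force $dE/dx=\eta v$. Because the atom scatters the conduction electrons strongly, the friction coefficient $\eta$ is not given reliably by perturbation theory. For a uniform gas, Echenique, Nieminen, and Ritchie (ENR) [1] evaluated it from the phase shifts at the Fermi level, and their approach was later extended to finite velocities [2]. In nonuniform targets the ENR result is usually applied at the local density [3], sometimes with gradient corrections [4].

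Dorado and Flores [5] included the crystal explicitly, using a linear combination of atomic orbitals (LCAO). They reduced the He–metal interaction to a separable form and calculated the energy loss to second order in it. Their mean values were close to those of ENR. For He channeled in Na they predicted variations of order 100% with the impact parameter.

Later work has followed two lines. Dielectric theory includes the full band structure but remains of second order in the projectile [6]. Its most recent version fails for slow protons in Li and Rb, and its authors call for a nonlinear treatment [7]. Nonlinear treatments evaluate the adiabatic friction formula [8] with density-functional orbitals [9], or propagate the electrons in time [10], and each projectile, host and trajectory needs a new computation. The Floquet theory of stopping [11] is a general nonlinear framework, whose local-orbital form has been solved numerically for a one-dimensional chain. Explicit formulas have thus been available mainly for weak projectiles or for uniform targets.

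Our aim is to remove both restrictions together. We obtain three results, each exact in the projectile coupling:

1. the friction coefficient of any spherical projectile, at any position and in any direction, to first order in the lattice potential, Eqs. (8)–(11);
2. the friction coefficient for the interaction of Ref. [5], to all orders in the lattice potential, Eq. (15), with a lower bound for channeled atoms, Eq. (17);
3. the stopping power for that interaction at any velocity in a continuum channel of any strength, Eqs. (18)–(20).

The scattering formulation we start from is known, as is the structure of Eq. (15) for adsorbate models. To our knowledge the lattice correction, the sum rule (16), the bound and the channel solution are new.

Section II sets up the formalism, and Sec. III solves the He problem. Section IV treats the alkali metals, and Sec. V contains our conclusions.

## II. Model and formalism

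### A. General formalism

We use atomic units. As in Ref. [5], the electrons move independently in a prescribed potential, at zero temperature and with the lattice frozen:

$$H(\mathbf R)=H_0+U_{\mathbf R},\qquad H_0=-\tfrac12\nabla^2+V(\mathbf r).$$

Here $U_{\mathbf R}$ is the short-range potential of the projectile at $\mathbf R$. Let $\mathbf e$ be the direction of motion and $\partial=\mathbf e\cdot\nabla_{\mathbf R}$. Summed over spin, the friction coefficient is [8]

$$\eta(\mathbf R)=2\pi\,{\rm Tr}\left[\partial H\,\delta(E_F-H)\,\partial H\,\delta(E_F-H)\right].\tag{1}$$

We assume that $E_F$ is neither a critical energy of the bands nor a bound-state energy.

Let $\psi_k$ be the eigenfunctions of $H_0$, let $\mathcal G_0$ be its retarded Green function, and put $d\mu=\delta(E_F-\varepsilon_k)\,d^3k/(2\pi)^3$. The operator $T=U(1-\mathcal G_0U)^{-1}$ satisfies

$$\partial T=(1-U\mathcal G_0)^{-1}\,\partial U\,(1-\mathcal G_0U)^{-1}.$$

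Hence $\partial T_{kk'}=\langle\psi_k^-|\partial H|\psi_{k'}^+\rangle$, where $\psi^\pm_k$ are the scattering states. For either sign, $\delta(E_F-H)=\int d\mu\,|\psi^\pm_k\rangle\langle\psi^\pm_k|$. In terms of the scattering matrix on the Fermi surface, $\mathcal S=1-2\pi iT$, Eq. (1) therefore reads

$$\eta=\frac1{2\pi}{\rm Tr}\left(\partial\mathcal S^\dagger\,\partial\mathcal S\right)\equiv\frac1{2\pi}\|\partial\mathcal S\|^2.\tag{2}$$

This form is well known [12]. The work lies in finding $\mathcal S(\mathbf R)$ in the presence of the lattice.

### B. Lattice correction for an arbitrary projectile

Let $U$ be real, rotationally invariant and of finite range. It may depend on the angular momentum. Write $k=k_F$, and let $u_l(r)\to\sin(kr-l\pi/2+\delta_l)$ be its radial functions in the uniform gas. We set

$$z_l=e^{2i\delta_l},\qquad\Delta_l=\delta_l-\delta_{l+1}.$$

Suppose first that $V$ is localized. We may then apply Eq. (2) with free electrons as the reference system and $U+V$ as the scatterer.

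Take the polar axis along $\mathbf e$. Expand the azimuthal average of $V(\mathbf R+\mathbf r)$ as $\sum_LV_L(r;\mathbf R)P_L(\cos\theta)$, and define

$$I^L_{ll'}=\int_0^\infty u_lu_{l'}V_L\,dr,\qquad M_{ll'}=\sum_L\langle lm|P_L|l'm\rangle I^L_{ll'}.$$

Moving the origin to the projectile gives

$$\mathcal S=e^{-i\mathbf k\cdot\mathbf R}(\mathcal S_0+\mathcal S_1+\dots)e^{i\mathbf k\cdot\mathbf R},$$

where $\mathcal S_0$ is diagonal with elements $z_l$. The term linear in $V$ is the distorted-wave amplitude $-2\pi i\langle\psi^-|V|\psi^+\rangle$ [13], with

$$\psi^\pm_{\mathbf k}=\frac{4\pi}{kr}\sum_{lm}i^le^{\pm i\delta_l}u_l(r)Y_{lm}(\hat{\mathbf r})Y^*_{lm}(\hat{\mathbf k}).$$

Since $d\mu=k\,d\Omega/(2\pi)^3$, its elements diagonal in $m$ are

$$(\mathcal S_1)_{ll'}=-\frac{4i}{k}\,i^{l'-l}e^{i(\delta_l+\delta_{l'})}M_{ll'}.\tag{3}$$

With $c=\hat{\mathbf k}\cdot\mathbf e$, Eq. (2) becomes

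$$\eta=\frac1{2\pi}\big\|\partial\mathcal S_1-ik[c,\mathcal S_0+\mathcal S_1]+\dots\big\|^2.$$

The operator $c$ conserves $m$ and connects $l$ with $l+1$ through

$$c_l=\left[\frac{(l+1)^2-m^2}{(2l+1)(2l+3)}\right]^{1/2}.$$

Thus $[c,\mathcal S_0]_{l,l+1}=-[c,\mathcal S_0]_{l+1,l}=c_l(z_{l+1}-z_l)$. Using $\sum_mc_l^2=(l+1)/3$, the zeroth order is the ENR formula,

$$\eta_0=\frac{4k^2}{3\pi}\sum_l(l+1)\sin^2\Delta_l.\tag{4}$$

The first order is

$$\eta_1=\frac{k^2}{\pi}{\rm Re\,Tr}\left([c,[c,\mathcal S_0]]^\dagger\mathcal S_1\right)+\frac k\pi{\rm Re\,Tr}\left(i[c,\mathcal S_0]^\dagger\partial\mathcal S_1\right).\tag{5}$$

In the double commutator, each pair $(l,l+1)$ contributes $2c_l^2(z_l-z_{l+1})$ to the diagonal element $l$, and the opposite amount to the diagonal element $l+1$. The elements $(l,l+2)$ and $(l+2,l)$ both equal $c_lc_{l+1}(z_l-2z_{l+1}+z_{l+2})$. Inserting Eq. (3) gives

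$$\begin{aligned}\eta_1=\frac8\pi\sum_{lm}\Big\{&-kc_l^2\sin2\Delta_l\,(M_{ll}-M_{l+1,l+1})\\&+2kc_lc_{l+1}\sin(\Delta_l-\Delta_{l+1})M_{l,l+2}-2c_l\sin\Delta_l\,\partial M_{l,l+1}\Big\}.\end{aligned}\tag{6}$$

As functions of $m$, $c_l^2$ contains tensor ranks 0 and 2, $c_l$ has rank 1, and $c_lc_{l+1}$ has rank 2. Different ranks are orthogonal under the sum over $m$, so only $L\le2$ survives. The matrix elements needed are

$$\langle lm|P_2|lm\rangle=\frac{l(l+1)-3m^2}{(2l-1)(2l+3)},\qquad\langle lm|P_2|l+2,m\rangle=\tfrac32c_lc_{l+1}.$$

Summing over $m$,

$$\begin{aligned}
\sum_mc_l^2\langle l|P_2|l\rangle&=\frac{l(l+1)}{15(2l+3)},\\
\sum_mc_l^2\langle l+1|P_2|l+1\rangle&=\frac{(l+1)(l+2)}{15(2l+1)},\\
\sum_mc_lc_{l+1}\langle l|P_2|l+2\rangle&=\frac{(l+1)(l+2)}{5(2l+3)}.
\end{aligned}\tag{7}$$

We arrive at

$$\begin{aligned}\eta_1=-\frac{8k}{3\pi}\sum_l(l+1)\Big\{&\sin2\Delta_l\Big[I^0_{ll}-I^0_{l+1,l+1}+\frac{l\,I^2_{ll}}{5(2l+3)}-\frac{(l+2)I^2_{l+1,l+1}}{5(2l+1)}\Big]\\&-\frac{6(l+2)}{5(2l+3)}\sin(\Delta_l-\Delta_{l+1})I^2_{l,l+2}+\frac2k\sin\Delta_l\,\partial I^1_{l,l+1}\Big\}.\end{aligned}\tag{8}$$

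The host thus enters only through its monopole, dipole and quadrupole components about the projectile. As a check, the monopole terms are the variation of Eq. (4) when $\delta_l$ changes by $-2I^0_{ll}/k$.

We now pass to a periodic potential, $V=\sum_{\mathbf G\ne0}V_{\mathbf G}e^{i\mathbf G\cdot\mathbf r}$. Equation (1) involves the host only through its Green function within the range of $U$. The first-order change of that function is $\mathcal G_{\rm free}V\mathcal G_{\rm free}$. For $G\neq2k$ this integral converges and equals the limit obtained with a slowly damped $V$. Equation (8) therefore still holds.

For one Fourier component,

$$V_L=V_{\mathbf G}e^{i\mathbf G\cdot\mathbf R}\,i^L(2L+1)j_L(Gr)P_L(\cos\gamma),$$

where $\gamma$ is the angle between $\mathbf G$ and $\mathbf e$. Define $J^L_{ll'}=\int_0^\infty u_lu_{l'}j_L(Gr)\,dr$. Using $\partial\to iG\cos\gamma$ and $3\cos^2\gamma=1+2P_2(\cos\gamma)$, we find

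$$\eta(\mathbf R)=\eta_0+\sum_{\mathbf G\neq0}V_{\mathbf G}e^{i\mathbf G\cdot\mathbf R}\left[A_G+B_GP_2(\cos\gamma)\right]+\dots,\tag{9}$$

$$A_G=-\frac{8k}{3\pi}\sum_l(l+1)\Big\{\sin2\Delta_l\,(J^0_{ll}-J^0_{l+1,l+1})-\frac{2G}k\sin\Delta_l\,J^1_{l,l+1}\Big\},\tag{10}$$

$$\begin{aligned}B_G=\frac{8k}{3\pi}\sum_l(l+1)\Big\{&\sin2\Delta_l\Big[\frac{l\,J^2_{ll}}{2l+3}-\frac{(l+2)J^2_{l+1,l+1}}{2l+1}\Big]\\&-\frac{6(l+2)}{2l+3}\sin(\Delta_l-\Delta_{l+1})J^2_{l,l+2}+\frac{4G}k\sin\Delta_l\,J^1_{l,l+1}\Big\}.\end{aligned}\tag{11}$$

When every $G$ exceeds $2k$, as in the alkali metals, the remainder in Eq. (9) is $O(V^2)$. To see this, write $\mathcal G_0$ as an integral over the Brillouin zone. For weak $V$ only one band meets $E_F$, and there it is nondegenerate and has nonzero velocity. Its energy and wave function are smooth in $\mathbf k$ and in the strength of $V$, while the other bands stay away from $E_F$. Hence $\mathcal G_0$, and with it $\eta$, is smooth in the strength of $V$.

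Equations (9)–(11) need only the radial functions that an ENR calculation already provides. Averaging over the unit cell removes the correction, so the mean friction equals $\eta_0$ up to $O(V^2)$ for any projectile strength. Averaging along a channel keeps only the vectors $\mathbf G\perp\mathbf e$, with coefficient $A_G-B_G/2$.

### C. Static interaction of He with a metal

The interaction derived in Ref. [5] is the separable operator

$$U_{\mathbf R}=V_0|\chi_{\mathbf R}\rangle\langle\chi_{\mathbf R}|,$$

where $\chi_{\mathbf R}$ is the real He $1s$ orbital. We take this operator as given and make no expansion in $V_0$ or in $V$. Define the overlaps $S_k(\mathbf R)=\langle\psi_k|\chi_{\mathbf R}\rangle$ and the projected density of states per spin, $\rho=\int d\mu\,|S_k|^2$.

The Born series is geometric, and its sum is

$$T_{kk'}=\tau S_kS^*_{k'},\qquad\tau^{-1}=V_0^{-1}-\langle\chi_{\mathbf R}|\mathcal G_0|\chi_{\mathbf R}\rangle.\tag{12}$$

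Since ${\rm Im}\,\tau^{-1}=\pi\rho$, we can introduce a local phase shift $\delta(\mathbf R)$ by $\tau=-e^{i\delta}\sin\delta/\pi\rho$. Then

$$\mathcal S=1+(e^{2i\delta}-1)\Pi,\tag{13}$$

where $\Pi$ projects on the unit vector $f_k=S_k/\sqrt\rho$.

We shall also use the zero-range limit at fixed scattering length $a_s$ [14]. In that limit $S_k=\psi_k^*(\mathbf R)$, $\rho$ is the ordinary local density of states, and

$$\tau^{-1}=\frac1{2\pi a_s}-\mathcal G_{\rm reg},\qquad\mathcal G_{\rm reg}=\lim_{\mathbf r\to\mathbf R}\left[\mathcal G_0(\mathbf r,\mathbf R)+\frac1{2\pi|\mathbf r-\mathbf R|}\right].\tag{14}$$

For a uniform gas this gives $\tan\delta=-ka_s$.

## III. Dynamic interaction of helium with a metal

### A. Low velocity, arbitrary crystal

Differentiating Eq. (13) gives

$$\partial\mathcal S=2ie^{2i\delta}(\partial\delta)\Pi+(e^{2i\delta}-1)\partial\Pi.$$

We have ${\rm Tr}\,\Pi\,\partial\Pi=0$ and ${\rm Tr}(\partial\Pi)^2=2g$, where $g=\|\partial f\|^2-|\langle f|\partial f\rangle|^2$ is the usual metric on quantum states [15]. Equation (2) then yields

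$$\eta(\mathbf R)=\frac2\pi(\partial\delta)^2+\frac4\pi\,g\sin^2\delta,\qquad g=\partial\partial'\ln\rho(\mathbf R,\mathbf R')\big|_{\mathbf R'=\mathbf R},\tag{15}$$

with $\rho(\mathbf R,\mathbf R')=\int d\mu\,S_k^*(\mathbf R)S_k(\mathbf R')$.

The first term is familiar from resonant-level models of adsorbates [12], and position-dependent couplings have been studied in that setting [16]. Here both terms follow from the single function $\langle\chi_{\mathbf R}|\mathcal G_0|\chi_{\mathbf R'}\rangle$. In an LCAO basis this is the host Green matrix between two vectors of two-center overlaps. The multicenter Fourier integrals of Ref. [5] are not needed. The second-order theory is recovered by putting $\sin\delta\simeq\delta\simeq-\pi V_0\rho$.

For zero range, the direction average of $g$ obeys a sum rule. Time reversal makes $\rho(\mathbf R,\mathbf R')$ real and symmetric. In each argument it satisfies the Schrödinger equation at $E_F$. Applying the Laplacian to its diagonal gives

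$$\nabla\cdot\nabla'\rho(\mathbf R,\mathbf R')\big|_{\mathbf R'=\mathbf R}=\tfrac12\nabla^2\rho+2(E_F-V)\rho.$$

We divide by $\rho$ and subtract $|\nabla\rho|^2/4\rho^2$ to obtain the sum of $g$ over three orthogonal directions. The direction-averaged friction is then

$$\langle\eta\rangle_{\mathbf e}=\frac2{3\pi}|\nabla\delta|^2+\frac4{3\pi}\sin^2\delta\left[2(E_F-V)+\frac{\nabla^2\sqrt\rho}{\sqrt\rho}\right].\tag{16}$$

This exact local formula replaces the $s$-wave ENR expression in a crystal. Its inputs are $V$ and $\mathcal G_{\rm reg}$ at the Fermi level, and the electron density does not appear.

Equation (15) also limits how far channeling can reduce the stopping, whatever the size of $\chi$. Consider a straight path with lattice period $a$ and coordinate $x$. Because $\rho(\mathbf R,\mathbf R')$ is real, $\langle f|\partial f\rangle=0$ and $g=\int d\mu\,|\partial f_k|^2$.

By Bloch's theorem, $f_k(x)$ contains only the wave numbers $-(k_x+2\pi j/a)$ with integer $j$. Put $d_k=\min_j|k_x+2\pi j/a|$, and denote path averages by a bar. Parseval's identity gives $\overline{|\partial f_k|^2}\ge d_k^2\,\overline{|f_k|^2}$. Hence

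$$\bar\eta\ \ge\ \frac4\pi\left(\min_x\sin^2\delta\right)\int d\mu\,w_kd_k^2,\qquad w_k=\overline{|f_k|^2},\quad\int d\mu\,w_k=1.\tag{17}$$

The friction in a channel can be small only if the atom becomes nearly transparent somewhere on the path, or if the weight $w_k$ concentrates on states with small $d_k$.

### B. Arbitrary velocity, continuum channel

We now replace the lattice potential by its average along the path, $V(y,z)$, as in Lindhard's continuum model [17]. This potential can have any strength. It may describe an axial channel, a planar channel or a flat surface. By Eq. (9), the omitted components change $\bar\eta$ only at second order in a weak lattice.

The host states are $e^{ik_xx}\phi_\alpha(y,z)$, with energies $k_x^2/2+\varepsilon_\alpha$. The atom is at $(vt,\mathbf b)$, and its orbital carries the usual translation factor. In its rest frame the Hamiltonian is independent of time. We can therefore use the shifted-Fermi-sea argument developed for the uniform gas [2] (see also Ref. [18]).

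In that frame an electron has momentum $p=k_x-v$ and conserved energy $E=p^2/2+\varepsilon_\alpha$. Its laboratory energy is $E+pv+v^2/2$, so a collision $p\to p'$ transfers the energy $v(p'-p)$. By Eq. (12), the exact collision rate is

$$2\pi|\tau(E)|^2|S_{p\alpha}|^2|S_{p'\alpha'}|^2\delta(E-E').$$

No Pauli factor is needed, because all electrons follow the same one-particle unitary evolution. Bound states travel with the atom and do not contribute.

The rate is even in $p'$, so the term $vp'$ drops out. The sum over final states leaves $|S_{p\alpha}|^2\Gamma(E;\mathbf b)$, where

$$\Gamma=2\pi|\tau|^2\rho=-2\,{\rm Im}\,\tau=\frac{2\sin^2\delta}{\pi\rho},$$

with all quantities taken at energy $E$. Summing over occupied states and spin,

$$\frac{dE}{dx}=-\frac1\pi\sum_{\varepsilon_\alpha<E_F}\int_{-q_\alpha-v}^{q_\alpha-v}dp\;p\,|S_{p\alpha}|^2\,\Gamma\!\left(\tfrac12p^2+\varepsilon_\alpha;\mathbf b\right),\tag{18}$$

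where $q_\alpha=\sqrt{2(E_F-\varepsilon_\alpha)}$.

For zero range, $|S_{p\alpha}|^2=|\phi_\alpha(\mathbf b)|^2$ does not depend on $p$. With $p\,dp=dE$, the integral becomes $-\int\Gamma\,dE$ between the limits $E_F+v^2/2\mp q_\alpha v$. Substituting $E=E_F+v^2/2+qv$ gives

$$\frac{dE}{dx}=v\int dq\;n(q;\mathbf b)\,\Gamma\!\left(E_F+qv+\tfrac12v^2;\mathbf b\right),\tag{19}$$

$$n(q;\mathbf b)=\frac1\pi\sum_\alpha|\phi_\alpha(\mathbf b)|^2\,\Theta\!\left(E_F-\varepsilon_\alpha-\tfrac12q^2\right).$$

The function $n(q;\mathbf b)$ is the local distribution of longitudinal momenta in the unperturbed host. Its integral is the electron density $n(\mathbf b)$.

Equation (19) is exact in the velocity, the coupling and the channel potential. For $v\to0$ it reduces to

$$\eta(\mathbf b)=2\pi\,n(\mathbf b)\,\rho(\mathbf b)\,|\tau(\mathbf b)|^2\ \le\ \frac{2n(\mathbf b)}{\pi\rho(\mathbf b)}.\tag{20}$$

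This derivation did not use Eq. (1), so it tests Eq. (15) independently. In the channel $\partial\delta=0$ and $\rho g=\sum_\alpha|\phi_\alpha(\mathbf b)|^2q_\alpha/\pi=n/2$. With these values the two expressions coincide.

## IV. Results and discussion

We first evaluate Eqs. (9)–(11) for zero range, with $\xi=G/2k>1$. Here $u_0=\sin(kr+\delta)$, and $u_l=krj_l(kr)$ for $l\ge1$. Integrals containing two free functions vanish, because $k$, $k$ and $G$ cannot form a triangle.

Let $Q_l(\xi)=\frac12\int_{-1}^1P_l(\zeta)\,d\zeta/(\xi-\zeta)$ be the Legendre functions of the second kind. Direct integration gives

$$J^0_{00}=\frac{\pi\sin^2\delta+2Q_0\sin\delta\cos\delta}{2G}.$$

For $l=1,2$ we use the addition theorem

$$j_l(kr)j_l(Gr)=\tfrac12\int_{-1}^1P_l(\zeta)j_0(Kr)\,d\zeta,\qquad K^2=k^2+G^2-2kG\zeta.$$

With a convergence factor understood, $\int_0^\infty kr\cos(kr)j_0(Kr)\,dr=1/[2G(\xi-\zeta)]$. This gives $J^l_{0l}=Q_l\sin\delta/2G$. Therefore

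$$\frac{\eta_1}{\eta_0}=\sum_{\mathbf G}\frac{V_{\mathbf G}e^{i\mathbf G\cdot\mathbf R}}{2E_F}\left[\alpha+\beta P_2(\cos\gamma)\right],\tag{21}$$

$$\alpha=2Q_1-\frac{2Q_0\cos^2\delta+\pi\sin\delta\cos\delta}{\xi},\qquad\beta=4Q_1-\frac{2Q_2}\xi.$$

The coefficient that governs channeling is

$$\kappa=\alpha-\frac\beta2=\frac{Q_2-2Q_0\cos^2\delta-\pi\sin\delta\cos\delta}{\xi}.\tag{22}$$

Equation (20) provides a second route to this result. For one Fourier component, $\mathcal G_{\rm reg}$ changes by

$$V_{\mathbf G}e^{i\mathbf G\cdot\mathbf R}\,\frac1{\pi G}\int_0^\infty e^{2ikr}\frac{\sin Gr}{r}\,dr=\frac{V_{\mathbf G}e^{i\mathbf G\cdot\mathbf R}}{2G}\left(1+\frac{2i}\pi Q_0\right).$$

Let $F=(Q_0-Q_2)/3\xi>0$ be the Lindhard function. In units of $V_{\mathbf G}e^{i\mathbf G\cdot\mathbf R}/2E_F$, the relative changes of $n$, $\rho$ and $|\tau|^2$ are, respectively,

$$-3F,\qquad-\frac{Q_0}\xi,\qquad\frac{2Q_0\sin^2\delta-\pi\sin\delta\cos\delta}\xi.$$

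Their sum is Eq. (22). A second-order theory keeps only the first two. The third describes repeated scattering between the atom and the lattice. For an effectively repulsive atom such as He, with $-\pi/2\le\delta<0$ (modulo $\pi$), it opposes the other two.

We can now test the local-density approximation (LDA) within the same model. It uses Eq. (4) with $k$ changed by the relative amount $-F$, in the same units. At fixed $a_s$, $d\ln\eta_0/d\ln k=2(1+\cos^2\delta)$. The LDA thus predicts no anisotropy and

$$\alpha_{\rm LDA}=-2(1+\cos^2\delta)F<0.$$

Using $2Q_1=2Q_0/\xi-4F$, its error is

$$\alpha-\alpha_{\rm LDA}=2\left(\frac{Q_0}\xi-F\right)\sin^2\delta-\frac\pi\xi\sin\delta\cos\delta.\tag{23}$$

The error vanishes as $\delta\to0$, so linear response cannot detect it in the direction average. At finite coupling it is large. If $-\pi/2\le\delta<0$ and $\pi|\tan\delta|\ge2Q_0$, the positivity of $Q_1$ and $Q_2$ gives $\alpha>0$ and $\kappa>0$. The LDA then has the wrong sign, already at first order in the lattice potential.

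In a monovalent bcc metal the (110) vectors have $\xi=1.140$. There $Q_0=1.364$, $Q_1=0.555$, $Q_2=0.266$ and $F=0.321$. The anisotropy coefficient is $\beta=1.75$ for every $\delta$, and the sign is certainly reversed for $|\delta|>0.72$.

For Table I we choose $\delta$ so that the $s$-wave term of Eq. (4) reproduces the ENR values quoted in Ref. [5]. The mean friction is thus an input, and the position dependence is the prediction.

To gauge the effect of the atomic size, we also use an $s$-wave hard core of radius $|\delta|/k$. Removing the core from $J^0_{00}$ adds to $\kappa$ the quantity

$$4\cot\delta\int_0^{|\delta|}\sin^2(|\delta|-s)\,j_0(2\xi s)\,ds.$$

The accompanying change of $J^2_{02}$ alters $\kappa$ by less than 0.01 and is omitted.

**Table I.** Channeling coefficient $\kappa$ of the (110) vectors for He, evaluated from the formulas above. Second-order theory with a contact potential gives $-2.16$ for all four metals.

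| Metal | $r_s$ | $\eta_0$ (a.u.) | $\delta$ | Zero range | Hard core | LDA (zero range) |
|---|---|---|---|---|---|---|
| Li | 3.25 | 0.100 | −0.96 | 0.75 | 0.12 | −0.85 |
| Na | 3.93 | 0.053 | −0.81 | 0.47 | −0.09 | −0.95 |
| K | 4.86 | 0.023 | −0.63 | −0.02 | −0.42 | −1.06 |
| Rb | 5.20 | 0.016 | −0.55 | −0.26 | −0.60 | −1.11 |

In both models $|\kappa|$ is at most about one third of its second-order value. The sign of the small remainder depends on the size of the atom, and these models do not fix it for Na. The entries are pseudopotential estimates, meaningful outside the ion cores. They are least reliable for Li, where the lattice potential is strong.

For Na, an illustrative value $|V_{110}|=0.25$ eV gives a (110) amplitude below 2% of the mean friction. Reference [5], which uses all-electron orbitals, gives $0.018/0.085=21\%$. Summed over the four vectors of each star, its tabulated coefficients give $0.085-0.072-0.016\approx0$ at the center of the [100] channel.

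Equation (17) shows what such a vanishing would require. Along [100], $ka=3.898$. For a spherical Fermi surface and isotropic weight,

$$\int d\mu\,w_kd_k^2=\frac{k^2}3\,\frac{2\pi^3-(2\pi-ka)^3}{(ka)^3}=0.82\,\frac{k^2}3.$$

Under these conditions the channeled friction is at least 82% of the uniform-gas value for the smallest $\sin^2\delta$ met on the path. A nearly lossless channel would need a nearly transparent He atom or a strongly anisotropic weight.

Unitarity also shows that all orders are needed. For a contact potential in the uniform gas, Eq. (20) limits $\eta$ to $4k^2/3\pi$, which is 0.101 a.u. for Na. The second-order value for that model in Ref. [5] is 0.140 a.u.

## V. Conclusions

We have obtained the position and direction dependence of the stopping power in closed form, without expanding in the projectile coupling. Equations (9)–(11) extend the ENR formula to weak lattices for any spherical projectile. Equation (15) solves the He model of Dorado and Flores in any crystal at low velocity. Equations (18) and (19) solve it at every velocity in a continuum channel.

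These results explain why mean friction coefficients in simple metals lie close to the uniform-gas values. They also show that neither second-order theory nor the local density determines the variation about the mean. For He in the alkali metals, repeated scattering between the atom and the lattice cancels most of the leading modulation.

All exact statements refer to independent electrons in a prescribed potential. We have not calculated the readjustment of the screening cloud with position. A given first-order readjustment can be added to the multipoles $V_L$ in Eq. (8), although the use of Eq. (1) with self-consistent potentials has been questioned [18]. Dynamic exchange and correlation [19] are also omitted. The natural next step is to evaluate Eqs. (10) and (11) with self-consistent radial functions, which would give the leading channeling correction for any element in a simple metal.

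## References

1. P. M. Echenique, R. M. Nieminen, and R. H. Ritchie, Solid State Commun. **37**, 779 (1981).
2. K. Schönhammer, Phys. Rev. B **37**, 7735 (1988); E. Zaremba, A. Arnau, and P. M. Echenique, Nucl. Instrum. Methods B **96**, 619 (1995).
3. J. I. Juaristi *et al.*, Phys. Rev. Lett. **100**, 116102 (2008); N. Gerrits, J. I. Juaristi, and J. Meyer, Phys. Rev. B **102**, 155130 (2020).
4. H. Winter *et al.*, Phys. Rev. B **67**, 245401 (2003).
5. J. J. Dorado and F. Flores, Phys. Rev. A **47**, 3062 (1993).
6. I. Campillo, J. M. Pitarke, and A. G. Eguiluz, Phys. Rev. B **58**, 10307 (1998).
7. V. U. Nazarov and V. M. Silkin, arXiv:2607.12498.
8. E. G. d'Agliano, P. Kumar, W. Schaich, and H. Suhl, Phys. Rev. B **11**, 2122 (1975); B. Hellsing and M. Persson, Phys. Scr. **29**, 360 (1984); M. Head-Gordon and J. C. Tully, J. Chem. Phys. **103**, 10137 (1995); W. Dou, G. Miao, and J. E. Subotnik, Phys. Rev. Lett. **119**, 046001 (2017).
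9. M. Askerka, R. J. Maurer, V. S. Batista, and J. C. Tully, Phys. Rev. Lett. **116**, 217601 (2016); A. Spears, W. G. Stark, and R. J. Maurer, arXiv:2604.00709.
10. J. M. Pruneda *et al.*, Phys. Rev. Lett. **99**, 235501 (2007); R. Zhou and E. Artacho, arXiv:2604.27236.
11. N. Forcellini and E. Artacho, arXiv:1908.09783; M. Famili, N. Forcellini, and E. Artacho, arXiv:2112.09884.
12. R. Brako and D. M. Newns, J. Phys. C **14**, 3065 (1981); N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen, Beilstein J. Nanotechnol. **3**, 144 (2012).
13. M. Gell-Mann and M. L. Goldberger, Phys. Rev. **91**, 398 (1953).
14. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, New York, 1988).
15. J. P. Provost and G. Vallée, Commun. Math. Phys. **76**, 289 (1980).
16. M. Plihal and D. C. Langreth, Phys. Rev. B **58**, 2191 (1998); W. Dou and J. E. Subotnik, J. Chem. Phys. **146**, 092304 (2017).
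17. J. Lindhard, Mat. Fys. Medd. Dan. Vid. Selsk. **34**, No. 14 (1965).
18. A. Salin, arXiv:1302.0986.
19. V. U. Nazarov, J. M. Pitarke, C. S. Kim, and Y. Takada, Phys. Rev. B **71**, 121106(R) (2005).
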